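\documentclass[paper=letter,fontsize=10pt,leqno]{scrartcl}
\usepackage[body={5.35in,7.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}

\title{\normalfont\huge A first integral for no-slip bouncing in a circular cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}Abstract\end{center}
{\small
Chumley, Cook, Cox and Feres proved that a rough elastic ball bouncing under gravity inside a vertical circular cylinder stays at bounded height if its first collision is a \emph{transversal rolling impact}. We give a short proof of this theorem. The height of the ball halfway through a flight, added to a fixed multiple of one component of its spin, turns out to be the same for every flight. A descent therefore costs an amount of rotational energy that is quadratic in the depth, while gravity supplies only a linear amount. The argument also covers trajectories through the axis of the cylinder, which the original statement excludes.}
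\end{abstract}

\section{Introduction}

A ball that rolls without slipping around the inside of a vertical circular cylinder moves up and down between two fixed heights. Does the same happen if the ball bounces? The standard model for a rough and perfectly elastic bounce is the \emph{no-slip billiard}, which goes back to Garwin \cite{Garwin} and to Broomhead and Gutkin \cite{BG}. Orbits in a strip were shown to be bounded in \cite{BG}; for a vertical strip with gravity, see \cite{Hefner}. For the circular cylinder, Chumley, Cook, Cox and Feres \cite[Theorem 12]{CCCF} proved boundedness under a rolling condition on the first impact.

Their proof, the only one we know of, writes the height as a double sum of products of $3\times 3$ orthogonal matrices. They reduce the products to powers of a single matrix, find its spectral decomposition, sum the resulting series, and check that three linearly growing terms cancel. Between parallel planes they argue differently: following the lines of contact of \cite[Proposition 2.1]{CF}, they combine an invariant with conservation of energy to confine the heights to an ellipse. They remark that they do not see a corresponding invariant for the cylinder \cite[Section 7]{CCCF}. More recently, Cox, Feres and Hu \cite{CFH} have pointed out that the existing proof leaves the resemblance between bouncing and rolling unexplained.

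In this note we supply the missing invariant. It has the form of the classical linear integral of the rolling ball (see \cite[Section 4]{CCCF}). The new observation is that this expression is exactly conserved by the bouncing ball, provided it is evaluated \emph{in the middle of each flight}. The idea of finishing with conservation of energy comes from the parallel planes argument just mentioned, and is also used for rolling in \cite[Section 5]{BMK}. Our proof starts from the definition of the collision and uses no result of these papers.

The note is arranged as follows. Section \ref{sec:def} describes the model and states the theorem, and Section \ref{sec:proof} contains the entire proof. Section \ref{sec:final}, which is not needed for the theorem, uses the invariant to compare bouncing with rolling.

\section{Definitions and main result}\label{sec:def}

We use the model of \cite{CCCF}, written in vector notation. The ball has radius $r$, mass $m$, and a rotationally symmetric mass distribution with moment of inertia $m\gamma^2r^2$, where $\gamma>0$. It moves inside a circular cylinder of radius $R>r$ with axis $\mathbb{R}e\subset\mathbb{R}^3$, $|e|=1$. Its center is thus confined to the cylinder of radius $\rho=R-r$. If $u$ is the velocity of the center and $\omega$ is the angular velocity, the kinetic energy is
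\[
\tfrac12 m\left(|u|^2+\gamma^2r^2|\omega|^2\right).
\]
A constant force $-mge$, with $g\in\mathbb{R}$, acts on the center, so that $\dot u=-ge$ and $\dot\omega=0$ during a flight.

At the wall, let $\nu$ be the inward unit normal and put $\tau=\nu\times e$, so that $\tau,\nu,e$ is a positive orthonormal basis. A \emph{collision} occurs when the ball reaches the wall with $u\cdot\nu<0$. The point of the ball touching the wall then has velocity $u-r\omega\times\nu$.

\begin{definition}[No-slip bounce]\label{bounce}
Let $\mathfrak{S}=\{(u,\omega):u=r\omega\times\nu\}$. At a collision, $(u,\omega)$ is transformed by the linear map that is the identity on $\mathfrak{S}$ and minus the identity on $\mathfrak{S}^\perp$. Orthogonality refers to the inner product defined by the kinetic energy.
\end{definition}

In particular, collisions conserve energy.

\begin{definition}[Transversal rolling impact]
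A collision is a \emph{transversal rolling impact} if the incoming velocities satisfy $(u-r\omega\times\nu)\cdot\tau=0$.
\end{definition}

\begin{theorem}\label{main}
In a circular cylinder in $\mathbb{R}^3$, under a constant force parallel to the axis, every no-slip billiard trajectory whose first collision is a transversal rolling impact is bounded.
\end{theorem}

This is \cite[Theorem 12]{CCCF} without its additional hypothesis that the first flight misses the axis.

\section{Bounded motion in a circular cylinder}\label{sec:proof}

Let $h$ be the height of the center, that is, its $e$-coordinate. Split the velocities into vertical and horizontal parts by setting
\[
\sigma=u\cdot e,\qquad v=u-\sigma e,\qquad s=-r\,\omega\cdot e,\qquad w=r\,\omega\times e .
\]
The horizontal vectors $v,w$ and the number $s$ are constant during a flight. The total energy per unit mass is
\begin{equation}\label{energy}
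\tfrac12\left(|v|^2+\gamma^2s^2\right)+E,\qquad\text{where}\quad E=\tfrac12\left(\sigma^2+\gamma^2|w|^2\right)+gh .
\end{equation}
At a collision, subscripts $\tau$ and $\nu$ denote components, and superscripts $-$ and $+$ denote values just before and just after the impact.

We begin with two elementary facts. The first is Definition \ref{bounce} in coordinates. The second is \cite[Proposition 11]{CCCF}, which we prove again.

\begin{proposition}\label{collision}
A no-slip bounce
\[
\begin{array}{llll}
\text{changes the sign of}\quad & v_\nu,\quad & v_\tau-s,\quad & \sigma+w_\nu,\\[3pt]
\text{and preserves} & w_\tau, & v_\tau+\gamma^2s,\quad & \sigma-\gamma^2w_\nu .
\end{array}
\]
\end{proposition}

\begin{proof}
Since $r\omega\times\nu=s\tau-w_\nu e$, the first row lists the components of $u-r\omega\times\nu$. These vanish on $\mathfrak{S}$, so they change sign. Up to constant factors, the second row lists the kinetic energy inner products with three vectors of $\mathfrak{S}$, namely those whose nonzero coordinates are, respectively, $w_\tau=1$; $v_\tau=s=1$; and $\sigma=-w_\nu=1$. These inner products vanish on $\mathfrak{S}^\perp$, so they are preserved.
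\end{proof}

\begin{proposition}\label{chords}
Suppose that the first collision is a transversal rolling impact. Then $s$ and $V=|v|$ are constant along the trajectory, and there is a constant $b>0$ such that
\[
v^\pm=s\tau\pm b\nu
\]
at every collision. All flights between collisions last the same time $t=2\rho b/V^2$.
\end{proposition}

\begin{proof}
The hypothesis says that $v^-=s\tau-b\nu$ at the first collision, for some $b>0$. By Proposition \ref{collision}, both $v_\tau-s=0$ and $v_\tau+\gamma^2s$ are unchanged by the bounce. Hence $s$ is unchanged and $v^+=s\tau+b\nu$. Seen from above, the center now travels at speed $V$ along a chord of length $2\rho b/V$. A chord meets the circle at the same angle at both ends, so $v^-=s\tau-b\nu$ holds again at the next collision. The claim follows by induction.
\end{proof}

We can now prove the theorem.

\begin{restated}
In a circular cylinder in $\mathbb{R}^3$, under a constant force parallel to the axis, every no-slip billiard trajectory whose first collision is a transversal rolling impact is bounded.
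\end{restated}

\begin{proof}
For each flight between collisions, let $z$ be the height at its middle instant. We claim that
\begin{equation}\label{integral}
I=z+\frac{\rho}{V^2}\,v\cdot w
\end{equation}
has the same value for all flights. Two consecutive flights, meeting in a collision at height $h$, have middle heights $z^\pm=h\pm\sigma^\pm t/2-gt^2/8$. Gravity cancels in the difference:
\begin{equation}\label{dz}
z^+-z^-=\frac t2\,(\sigma^++\sigma^-).
\end{equation}
On the other hand, $v^\pm=s\tau\pm b\nu$, the bounce preserves $w_\tau$, and it changes the sign of $\sigma+w_\nu$. Therefore
\[
v^+\cdot w^+-v^-\cdot w^-=b\,(w_\nu^++w_\nu^-)=-b\,(\sigma^++\sigma^-).
\]
Since $t/2=\rho b/V^2$, the claim follows.

By (\ref{integral}) we have $|w|\ge (V/\rho)\,|z-I|$. The quantity $E$ in (\ref{energy}) is constant, because $|v|$, $s$ and the total energy are. So in the middle of every flight
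\begin{equation}\label{ellipse}
\sigma^2+\left(\frac{\gamma V}{\rho}\right)^2(z-I)^2+2gz\le 2E .
\end{equation}
As $\gamma V>0$, this confines the mid-flight values $(z,\sigma)$ to a bounded set. During the rest of the flight, the height differs from $z$ by at most $|\sigma|t/2+|g|t^2/8$. Hence the trajectory is bounded.
\end{proof}

\section{Final comments: bouncing versus rolling}\label{sec:final}

For a ball rolling around the wall, one has $v=s\tau$ with $s\neq0$ constant. It is classical (see \cite[Section 4]{CCCF}) that $I=h-\rho\,(\omega\cdot\nu)/(\omega\cdot e)$ is then conserved and that
\begin{equation}\label{rolling}
(1+\gamma^2)\,\ddot h=-g-\left(\frac{\gamma V}{\rho}\right)^2(h-I),\qquad V=|s| .
\end{equation}
Since $w_\tau=r\,\omega\cdot\nu$, this integral is (\ref{integral}) with $h$ in place of $z$. The analogy goes further: the mid-flight heights satisfy the central difference version of (\ref{rolling}) exactly.

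\begin{proposition}\label{oscillator}
Under the hypothesis of Theorem \ref{main}, number the collisions $0,1,2,\dots$ and let $z_j$ be the middle height of the flight from collision $j$ to collision $j+1$. Then, for $j\geq 1$,
\[
(1+\gamma^2)\,\frac{z_{j+1}-2z_j+z_{j-1}}{t^2}=-g-\left(\frac{\gamma V}{\rho}\right)^2(z_j-I).
\]
\end{proposition}

\begin{proof}
Let $p_j$ be the common value of $\sigma^\pm-\gamma^2w_\nu^\pm$ at collision $j$. Averaging the two expressions, and using $w_\nu^++w_\nu^-=-(\sigma^++\sigma^-)$ and (\ref{dz}), gives
\[
p_j=(1+\gamma^2)\,\frac{z_j-z_{j-1}}{t}\qquad (j\ge1).
\]
Over a flight, $w$ is constant and $\sigma$ changes by $-gt$, while the normal at its end is the normal at its start minus $tv/\rho$. Thus, by (\ref{integral}),
\[
\frac{p_{j+1}-p_j}{t}=-g+\frac{\gamma^2}{\rho}\,v\cdot w=-g-\left(\frac{\gamma V}{\rho}\right)^2(z_j-I)\qquad (j\ge0).\qedhere
\]
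\end{proof}

This accounts for the close agreement between the two height functions that was found numerically in \cite{CCCF} and discussed in \cite{CFH}. Put
\[
\Omega=\frac{\gamma V}{\rho\sqrt{1+\gamma^2}},\qquad z_*=I-\frac{g\rho^2}{\gamma^2V^2}.
\]
Since $\Omega t/2<b/V\le1$, there is $\phi\in(0,\pi)$ with $\sin(\phi/2)=\Omega t/2$. The solution of the recurrence is
\[
z_j=z_*+A\cos j\phi+B\sin j\phi,\qquad A=z_0-z_*,\quad B=\frac{z_1-z_0+A(1-\cos\phi)}{\sin\phi}.
\]
Now fix $s\ne0$, the position of the first collision, and the outgoing values of $\sigma$ and $w$ there, and let $b\to0$. Then $t\to0$, $V\to|s|$, $\phi/(\Omega t)\to1$, and $I$ converges. Also $z_0$ tends to the initial height, and $(z_1-z_0)/t\to p_0/(1+\gamma^2)$. By (\ref{ellipse}), the height during flight $j$ is $z_j+O(t)$, uniformly in $j$. Hence the height of the bouncing ball converges, uniformly on bounded time intervals, to the solution of (\ref{rolling}) with the same initial height and with initial velocity $p_0/(1+\gamma^2)$.

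When the first collision is not a transversal rolling impact, consecutive flights generally have different durations, and gravity no longer cancels in (\ref{dz}). We make no claim about that case, in which the simulations of \cite{CCCF} show the ball falling.

\end{document}
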